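\documentclass[11pt]{amsart}

\usepackage{amssymb,amsfonts,mathtools,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\usepackage{hyperref}

\title{Chow Vanishing for Cluster Varieties beyond the Sink-Recurrent Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a really full rank (RFR) cluster variety with sub-peelable exchange matrix has no integral Chow groups in positive codimension, over any field. Over $\C$ it also has no pure cohomology in positive degree, and its top integral cohomology is $\Z$. This extends a theorem of Hlavinka from sink-recurrent seeds to a strictly larger class, which contains all Louise and Banff quivers, the Kontsevich--Soibelman class $\mathcal{P}$, and the Fock--Goncharov quivers of $SL_n$ on surfaces with boundary. We also show that the theorem does not extend to all locally acyclic seeds, even skew-symmetric ones. To do so we compute the rational Chow groups of the RFR cluster varieties of $Q$-systems from the extended Dynkin diagram. They vanish in positive codimension only in type $A$.
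\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and Results}

\textit{Background.} Let $\Sigma$ be a skew-symmetrizable seed of really full rank (RFR), and let $\cA(\Sigma)$ be its cluster variety, of dimension $d$. This variety contains a dense torus, and one may ask which invariants of the torus it shares. Cao, Keller and Qin \cite{CKQ} showed that it is factorial. For acyclic quivers, Lam and Speyer \cite{LSII} showed that $H^d(\cA(\Sigma))$ is one-dimensional. Hlavinka \cite{Hl} then proved that
\begin{equation}\label{eq:vanishing}
CH^i(\cA(\Sigma))=0 \quad\text{and}\quad H^{2i,(i,i)}(\cA(\Sigma))=0 \quad\text{for } i>0,
\qquad H^d(\cA(\Sigma))=H^{d,(d,d)}(\cA(\Sigma))\cong\Q
\end{equation}
whenever $\Sigma$ is \textit{sink-recurrent}, the Chow statement being valid over any field. By \cite{GLSB} this covers braid varieties and open Richardson varieties.

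Later work has refined the acyclic case. Liu and Liu \cite{LL} weaken the rank condition for acyclic seeds, and Hlavinka \cite{Hl2} treats partial compactifications of acyclic cluster varieties. Here we keep the rank condition and ask how far sink-recurrence can be relaxed. The natural target is Muller's class of \textit{locally acyclic} seeds \cite{Mu}, whose RFR cluster varieties are smooth and are covered by open sets satisfying \eqref{eq:vanishing}.

\medskip

\textit{Results.} Our first theorem concerns the \textit{sub-peelable} matrices of Hu and Shende \cite{HS}. These are the matrices which can be built from the empty one by mutating, adjoining sinks, and deleting vertices.

\begin{thm}[Theorem \ref{thm:vanishing}]\label{thm:introA}
Let $\Sigma$ be an RFR seed with $d$ vertices and sub-peelable exchange matrix. Then over any field $k$,
\[
CH_i(\cA(\Sigma)_k)=\begin{cases}0& i<d,\\ \Z& i=d.\end{cases}
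\]
Over $\C$ we have $W_jH^j(\cA(\Sigma))=0$ for all $j>0$, and restriction to any cluster torus is an isomorphism $H^d(\cA(\Sigma);\Z)\cong\Z$. In particular \eqref{eq:vanishing} holds.
\end{thm}

Sink-recurrent seeds are sub-peelable. So are all Louise and Banff quivers \cite{EJ}, and the Fock--Goncharov quivers of $SL_n$ on unpunctured marked surfaces with boundary \cite[Theorem 1.2]{HS}. The quiver of the one-holed torus with one marked point is sub-peelable and not sink-recurrent \cite[Example 2.4]{HS}, so the extension is strict. We show in Proposition \ref{prop:triangular} that sub-peelability is preserved by triangular extensions. The theorem therefore also covers the class $\mathcal{P}$ of \cite{KS}.

The induction in \cite{Hl} at a sink $s$ needs two smaller seeds, one with $s$ removed and one with its neighbors removed as well. We observe that the conclusions of Theorem \ref{thm:introA} survive the freezing of any vertex, so nothing has to be assumed about the second seed. Hu and Shende use freezing in the same way for homological mirror symmetry. For Chow groups the observation is just excision. For top cohomology it is less evident, and the curious Poincar\'e symmetry used in \cite{Hl} was established by an induction that needs both seeds. We replace that symmetry by an argument with Runge domains, which also works integrally.

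One would like to put ``locally acyclic'' in place of ``sub-peelable''. Our second theorem shows that this is false. Let $G$ be a simply connected simple group of rank $r$ with Cartan matrix $C$. The exchange matrix of its \textit{$Q$-system} is
\[
E_G=\begin{pmatrix}0&-C\\ C&0\end{pmatrix}.
\]
Let $m_1,\dots,m_r$ be the coefficients of the highest root and put $m_0=1$. These are the \textit{marks} of the extended Dynkin diagram. Write $c(e)$ for the number of $j\in\{0,\dots,r\}$ with $e\nmid m_j$, and $\phi$ for Euler's function.

\begin{thm}[Theorem \ref{thm:failure}]\label{thm:introB}
Every RFR seed $\Sigma$ with exchange matrix $E_G$ is locally acyclic, and
\[
\sum_i \dim CH^i(\cA(\Sigma)_\C)_\Q\; q^i=\sum_e\phi(e)\,q^{c(e)},
\]
where $e$ runs over the positive integers which divide at least one mark. The cycle class map embeds $CH^i(\cA(\Sigma)_\C)_\Q$ in $H^{2i,(i,i)}(\cA(\Sigma))$.
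\end{thm}

The polynomial on the right is as follows.
\[
\begin{array}{l|l@{\qquad\qquad}l|l}
A_r&1&F_4&1+q^2+4q^4\\
B_r,\ C_r\ (r\ge2)&1+q^2&E_6&1+q^4+2q^6\\
D_r\ (r\ge4)&1+q^4&E_7&1+q^4+2q^6+2q^7\\
G_2&1+3q^2&E_8&1+q^4+2q^6+2q^7+6q^8
\end{array}
\]
For example, in type $G_2$ no frozen variables are needed. We get a smooth, locally acyclic, RFR cluster fourfold whose group $CH^2$ has rank $3$, and all three clauses of \eqref{eq:vanishing} fail for it. By factoriality no failure can occur in smaller codimension. Types $D$ and $E$ give skew-symmetric counterexamples.

The classes have a simple source. Up to finite covers and torus factors, these cluster varieties are the group schemes of centralizers of regular elements of $G$. Outside type $A$ some of these centralizers are disconnected even modulo the center of $G$, and the extra components sweep out non-trivial cycles.

\subsection{Outline, Conventions, and AI Disclosure}

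\textit{Outline.} Section \ref{sec:background} collects the cluster theory we need, and Section \ref{sec:vanishing} proves Theorem \ref{thm:introA}. Section \ref{sec:Q} relates $Q$-systems to centralizers. Section \ref{sec:failure} computes their Chow groups and closes with a question.

\medskip

\textit{Conventions.} Frozen variables are always inverted. The cluster variety $\cA(\Sigma)$ is the spectrum of the upper cluster algebra over $\Z$, and a subscript denotes base change. For locally acyclic seeds, and so for sink-recurrent ones, this is also the spectrum of the cluster algebra. Cohomology is that of the complex points, with rational coefficients unless others are shown, and $W$ is its weight filtration. Schemes over a field are separated and of finite type. We write $V(x)$ for the zero scheme of a function $x$ and $D(x)$ for its complement.

\medskip

\textit{AI Disclosure.} This paper, including its proofs, was produced by an AI system.

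\section{Background on Cluster Varieties}\label{sec:background}

The material in this section is standard. A \textit{seed} $\Sigma$ consists of algebraically independent variables $x_v$, indexed by $d$ vertices which are mutable or frozen, and an integer matrix $\tilde E$. Its rows are indexed by all vertices and its columns by the mutable ones. The square part $E$ is skew-symmetrizable and is called the \textit{exchange matrix}. We draw an arrow $i\to j$ if $E_{ij}>0$, and we put $\hat y_j=\prod_v x_v^{\tilde E_{vj}}$. Mutation at $j$ replaces $x_j$ by a variable $x_j'$, equal to $(1+\hat y_j)/x_j$ times a monomial in the other variables.

We write $A(\Sigma)\subset U(\Sigma)$ for the cluster algebra and upper cluster algebra, $T_\Sigma\subset\cA(\Sigma)$ for the cluster torus, and $\Sigma^{\backslash I}$ for the seed with the vertices in $I$ frozen. The seed has \textit{full rank} if the columns of $\tilde E$ are independent, and is \textit{RFR} if the rows span the whole integer lattice. Both properties are preserved by mutation and freezing. The seed with \textit{principal coefficients} has $\tilde E=\binom{E}{\mathrm{Id}}$ and is RFR. We call its frozen variables $c_j$.

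We use three facts.
\begin{enumerate}
\item[(U1)] If $\Sigma$ has full rank, then $U(\Sigma)$ is the intersection of the Laurent rings of $\Sigma$ and of the adjacent seeds \cite[Corollary 1.9]{BFZ}.
\item[(U2)] If moreover $E$ has no oriented cycles, then $U(\Sigma)$ is generated by the $x_v$, the $x_j'$, and the inverses of the frozen variables \cite[Theorem 1.18]{BFZ}.
\item[(U3)] Up to a Laurent monomial in the frozen variables, every mutable cluster variable has the form $x^gF(\hat y)$. The vector $g$ and the polynomial $F$ depend only on $E$ and the sequence of mutations \cite[Corollary 6.3]{FZ}.
\end{enumerate}

\begin{lem}\label{lem:freeze}
If $\Sigma$ has full rank, then $\cA(\Sigma^{\backslash I})=D(\prod_{i\in I}x_i)\subset\cA(\Sigma)$.
\end{lem}

\begin{proof}
Clearly $U(\Sigma)\subset U(\Sigma^{\backslash I})$. Conversely, multiply $f\in U(\Sigma^{\backslash I})$ by a high power of $\prod_{i\in I}x_i$. The product has no negative powers of $x_i$ for $i\in I$, so it is Laurent after mutating at such an $i$. It is also Laurent after mutating at any $j\notin I$. Now apply (U1).
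\end{proof}

\begin{lem}[cf.\ Section 5 of \cite{LSI}]\label{lem:coeff}
Let $\Sigma^+$ be obtained from $\Sigma$ by adding a frozen variable $z$ with row $\sum_v\rho_v\tilde E_{v\bullet}$, where $\rho_v\in\frac1M\Z$. Then $x_v\mapsto x_vz^{\rho_v}$ defines isomorphisms
\[
A(\Sigma)[z^{\pm1/M}]\cong A(\Sigma^+)[z^{1/M}],\qquad U(\Sigma)[z^{\pm1/M}]\cong U(\Sigma^+)[z^{1/M}],
\]
which match corresponding cluster variables up to units. In particular, two RFR cluster varieties with the same exchange matrix become isomorphic, compatibly with their cluster tori, after multiplying each by a split torus.
\end{lem}

\begin{proof}
The substitution takes each $\hat y_j$ of $\Sigma$ to that of $\Sigma^+$, so the first claim follows from (U3). If $\Sigma$ is RFR, then any integer row can be added with $M=1$. For the second claim, add the frozen rows of each seed to the other.
\end{proof}

A seed is \textit{locally acyclic} if $\Spec A(\Sigma)$ has a finite open cover by spectra of acyclic cluster algebras, each obtained by freezing vertices in some mutation of $\Sigma$. In that case $A(\Sigma)=U(\Sigma)$ \cite{Mu,Mu2}.

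\begin{lem}[\cite{Mu}]\label{lem:glue}
Suppose that some mutable cluster variables generate the unit ideal of $A(\Sigma)$, and that each of them belongs to a seed which becomes locally acyclic when that variable is frozen. Then $\Sigma$ is locally acyclic.
\end{lem}

\begin{proof}
Let $x$ be one of the variables and $\Sigma'$ the corresponding frozen seed. Then $A(\Sigma')\subset A(\Sigma)[x^{-1}]\subset U(\Sigma')=A(\Sigma')$. So finitely many of the schemes $\Spec A(\Sigma')$ form an open cover of $\Spec A(\Sigma)$, and we refine this by their acyclic covers.
\end{proof}

\begin{defn}[Definition 1.1 of \cite{HS}]
The \textit{peelable} matrices form the smallest class of skew-symmetrizable matrices which contains the empty matrix and is closed under mutation and under adjoining a sink or source. Their principal submatrices are called \textit{sub-peelable}.
\end{defn}

A \textit{reddening sequence} for $E$ is a sequence of mutations after which the lower block of $\binom{E}{\mathrm{Id}}$ has no positive entries. At every step each column of this block has entries of one sign \cite{GHKK}. Up to relabeling the mutable vertices, the final matrix is $\binom{E}{-\mathrm{Id}}$ and the final cluster variables have $g$-vectors $-e_i$ (see \cite{NZ}). By \cite[Lemma 2.2]{HS}, every sub-peelable matrix has a reddening sequence, and sub-peelability is preserved by mutation, principal submatrices, direct sums, and adjoining a sink or source.

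\begin{lem}\label{lem:inverse}
Suppose that $\Sigma$ has principal coefficients and that $E$ has a reddening sequence. Then for every mutable $i$ there is $x_i^*\in U(\Sigma)$ with $x_ix_i^*\in1+\hat y_i\,\Z[\hat y]$.
\end{lem}

\begin{proof}
Let $x_i^*$ be the cluster variable with $g$-vector $-e_i$. By \cite[Theorem 4.9]{GHKK} it is the sum of the final monomials of the broken lines with initial monomial $x_i^{-1}$ which end at a general point of the positive chamber. The straight line contributes $x_i^{-1}$. A bend at a wall with normal vector $n\ge0$ multiplies the monomial by an integer and a positive power of $\hat y^{\,n}$. The first bend can only occur at a wall whose normal pairs non-trivially with $-e_i$, that is, with $n_i>0$. So all other terms lie in $x_i^{-1}\hat y_i\,\Z[\hat y]$.
\end{proof}

\section{Homological and Chow Vanishing for Sub-peelable Seeds}\label{sec:vanishing}

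We first name the statement that will be carried through the induction.

\begin{defn}
An exchange matrix $E$ is \textit{Chow-trivial} if for every RFR seed $\Sigma$ with exchange matrix $E$, the scheme $X=\cA(\Sigma)$ has the following properties.
\begin{enumerate}[(a)]
\item It is smooth and of finite type over $\Z$, with irreducible fibers.
\item For every field $k$ and $k$-scheme $Y$, the flat pullback $CH_i(Y)\to CH_{i+d}(X_k\times Y)$ is an isomorphism for all $i\in\Z$.
\item $W_jH^j(X)=0$ for all $j>0$.
\item The restriction $H^d(X;\Z)\to H^d(T_\Sigma;\Z)$ is an isomorphism.
\end{enumerate}
\end{defn}

Only surjectivity matters in (b), because pullback to $T_{\Sigma,k}\times Y$ is an isomorphism. Each property holds for $X$ if and only if it holds for $X\times\Gm$. For (c) and (d) this is the K\"unneth formula together with the vanishing of $H^j(X;\Z)$ for $j>d$. By Lemma \ref{lem:coeff} it is therefore enough to test one RFR seed.

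Chow-triviality is also invariant under mutation at a vertex $j$. Only (d) needs comment. Choose a compact torus $\{|x_v|=\rho_v\}$ on which $|\hat y_j|<1$. It lies in both cluster tori, and on it the mutation is homotopic to an invertible monomial map. So it generates the top homology of both, and the two restriction maps agree up to sign.

\subsection{...under Freezing}

\begin{prop}\label{prop:delete}
Suppose that $E$ is Chow-trivial and has a reddening sequence. Then the matrix obtained by deleting any vertex $i$ is Chow-trivial.
\end{prop}

\begin{proof}
Take principal coefficients, and put $X=\cA(\Sigma)$ and $D=D(x_i)$. By Lemma \ref{lem:freeze} we have $D=\cA(\Sigma^{\backslash i})$, so it suffices to check (a)--(d) for $D$. Property (a) is clear. Restriction to an open subset is surjective on Chow groups, and for smooth varieties it is surjective on $W_jH^j$. This gives (b) and (c).

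For (d) it is enough to show that $H^d(X;\Z)\to H^d(D;\Z)$ is surjective, since its composite with restriction to $T_\Sigma$ is an isomorphism. Take $x_i^*$ from Lemma \ref{lem:inverse} and set
\[
\Omega=\{\,|x_ix_i^*-1|<1\,\}\subset D(\C)\subset X(\C).
\]
As a sublevel set of the modulus of a holomorphic function, $\Omega$ is a Stein Runge domain in the Stein manifold $X(\C)$. By the theorem of Andreotti and Narasimhan \cite{AN}, $H_j(X,\Omega;\Z)$ is zero for $j>d$ and torsion-free for $j=d$. Hence $H_d(\Omega;\mathbb{F})\to H_d(X;\mathbb{F})$ is injective for every field $\mathbb{F}$.

The variable $c_i$ appears in no exchange relation of $\Sigma^{\backslash i}$. So $D$ is the product of a variety with the copy of $\Gm$ whose coordinate is $c_i$. The function $x_ix_i^*-1$ involves only positive powers of $c_i$. Multiplying $c_i$ by a small positive number therefore moves any compact subset of $D(\C)$ into $\Omega$, and so $H_d(\Omega;\mathbb{F})\to H_d(D;\mathbb{F})$ is surjective.

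Together these statements show that $H_d(D;\mathbb{F})\to H_d(X;\mathbb{F})$ is injective. Dually, $H^d(X;\mathbb{F}_p)\to H^d(D;\mathbb{F}_p)$ is surjective for every prime $p$. For both varieties $H^d(-;\Z)$ is finitely generated and $H^d(-;\mathbb{F}_p)=H^d(-;\Z)\otimes\mathbb{F}_p$. The map is thus surjective over $\Z$.
\end{proof}

\subsection{...under Adjoining a Sink}

The decomposition in the next proof, and its use for Chow groups, come from \cite{Hl}; see also \cite{GLSB}. We repeat the argument because our seeds are not assumed locally acyclic.

\begin{prop}\label{prop:sink}
Let $s$ be a sink of $E$ with set of neighbors $I$. If the matrices obtained by deleting $\{s\}$ and by deleting $I\cup\{s\}$ are Chow-trivial, then so is $E$.
\end{prop}

\begin{proof}
Take principal coefficients and put $X=\cA(\Sigma)$. The exchange relation at $s$ is
\[
x_sx_s'=1+\hat y_s=1+c_s\prod_{j\in I}x_j^{E_{js}}.
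\]
So $X$ is covered by $D=D(x_s)=\cA(\Sigma^{\backslash s})$ and $\cA(\Sigma^{\backslash I})$. As before $D=X''\times\Gm$, where $c_s$ is the coordinate on $\Gm$. Here $X''$ is an RFR cluster variety of dimension $d-1$ for the matrix with $s$ deleted.

Let $\Sigma'$ be obtained from $\Sigma^{\backslash I}$ by discarding $x_s$ and $c_s$. It is an RFR seed with $d-2$ vertices for the matrix with $I\cup\{s\}$ deleted. No exchange relation of $\Sigma^{\backslash I}$ other than the one at $s$ involves $x_s$ or $c_s$, and $\hat y_s/c_s$ is a unit of $U(\Sigma')$. By (U1), the ring $U(\Sigma^{\backslash I})$ therefore consists of the sums $\sum_n f_nx_s^n$ with $f_n\in U(\Sigma')[\hat y_s^{\pm1}]$ and with $f_n$ divisible by $(1+\hat y_s)^{-n}$ for $n<0$. Writing $X'=\cA(\Sigma')$, this says that
\begin{equation}\label{eq:product}
\cA(\Sigma^{\backslash I})=X'\times\{(x_s,x_s')\in\A^2: x_sx_s'\ne1\}.
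\end{equation}
In particular $V=V(x_s)$ is isomorphic to $X'\times\A^1$.

Both open sets of our cover satisfy (a) and contain $T_\Sigma$, so $X$ satisfies (a). For (b), consider the excision sequence
\[
CH_*(V_k\times Y)\to CH_*(X_k\times Y)\to CH_*(D_k\times Y)\to0.
\]
The first group is generated by the classes $[V_k\times Y']$ for subvarieties $Y'\subset Y$. Each is the divisor of $x_s$ on $X_k\times Y'$, so the first map is zero. Thus (b) for $D$ gives (b) for $X$.

For the remaining properties we use the Gysin sequence
\[
H^{j-1}(D)\xrightarrow{\ \mathrm{res}\ }H^{j-2}(V)(-1)\to H^j(X)\to H^j(D)\to H^{j-1}(V)(-1).
\]
Taking weight $j$ gives (c) for $j\neq2$. It also shows that $W_2H^2(X)$ is spanned by the class of the principal divisor $V$, which is zero.

Now take $j=d$ and integral coefficients. The last term vanishes because $X'$ is affine of dimension $d-2$. Pull back a generator of $H^{d-1}(X'';\Z)$ to $D$. By (d) for $X''$, its restriction to $T_\Sigma$ is, up to sign, the product of the class of $\frac{1}{2\pi i}d\log x_s$ with a generator of $H^{d-2}(T_{\Sigma'};\Z)$. By \eqref{eq:product}, its residue restricts to a generator of $H^{d-2}(T_{\Sigma'}\times\A^1;\Z)$. By (d) for $X'$, the residue then generates $H^{d-2}(V;\Z)$. So $\mathrm{res}$ is surjective, and $H^d(X;\Z)\cong H^d(D;\Z)\cong H^d(T_\Sigma;\Z)$.
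\end{proof}

\begin{thm}\label{thm:vanishing}
Every sub-peelable matrix is Chow-trivial.
\end{thm}

\begin{proof}
Sub-peelable matrices have reddening sequences. So if a sub-peelable matrix is Chow-trivial, Proposition \ref{prop:delete} shows that all its principal submatrices are too. It remains to treat peelable matrices, which we do by induction on their construction.

The empty matrix gives a torus, and we have dealt with mutation. Suppose that $E$ is obtained by adjoining a sink to a Chow-trivial peelable matrix. By the first paragraph both hypotheses of Proposition \ref{prop:sink} hold, so $E$ is Chow-trivial. Finally, adjoining a source is the same as adjoining a sink and mutating at it.
\end{proof}

Taking $Y=\Spec k$ in (b) gives Theorem \ref{thm:introA}.

\subsection{...under Triangular Extensions}

We say that $E$ is a \textit{triangular extension} of its principal submatrices $E_1$ and $E_2$ if their vertex sets $V_1$ and $V_2$ partition that of $E$, and $E_{ab}\ge0$ for all $a\in V_1$ and $b\in V_2$. The class $\mathcal{P}$ of \cite{KS} is generated from the one-vertex quiver by mutations and triangular extensions.

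\begin{prop}\label{prop:triangular}
A triangular extension of sub-peelable matrices is sub-peelable. In particular, every full subquiver of a quiver in $\mathcal{P}$ is Chow-trivial.
\end{prop}

\begin{proof}
Start with $E_1\oplus E_2$. For each $a\in V_1$ add a vertex $\hat a$, with the same symmetrizer as $a$, and set
\[
\hat E_{a\hat a}=-\hat E_{\hat aa}=1,\qquad \hat E_{\hat ab}=E_{ab},\qquad \hat E_{b\hat a}=E_{ba}\qquad(b\in V_2).
\]
All other new entries are zero. Mutating $\hat E$ at all the vertices $\hat a$ and then deleting them gives $E$. So it suffices to show that $\hat E$ is sub-peelable.

In the columns indexed by $V_1$, the rows of $V_1$ and of the new vertices form the matrix $\binom{E_1}{-\mathrm{Id}}$. A reddening sequence for $E_1$, relabeled and run backwards, turns the lower block into a permutation matrix. Apply this sequence to $\hat E$. Each column of the lower block has one sign at every step, so no arrows are created between new vertices. The rows and columns of $V_2$ do not change, since $V_2$ is never adjacent to $V_1$. At the end every $\hat a$ is a source, and deleting these sources leaves a copy of $E_1\oplus E_2$. Hence $\hat E$ is sub-peelable.
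\end{proof}

\section{\texorpdfstring{$Q$}{Q}-systems vis-\`a-vis Universal Centralizers}\label{sec:Q}

This section prepares the counterexamples. The relation between $Q$-systems, Coxeter double Bruhat cells and universal centralizers is developed in \cite{BFM,Wi,FT,CW}, and we claim no novelty for the statements below. We prove them in the form that Section \ref{sec:failure} requires.

\subsection{Background on Steinberg's Section}

View $G$ as a Chevalley group over $\Z$, with maximal torus $T$, Weyl group $W_G$, and opposite Borel subgroups $B=TN$ and $B_-=TN_-$. Let $\alpha_a$ and $\omega_a$ be the simple roots and fundamental weights, so that $\alpha_a=\sum_bC_{ba}\omega_b$. Let $\varphi_a\colon SL_2\to G$ be the embedding attached to $\alpha_a$.

Let $V_a$ be the Weyl module of highest weight $\omega_a$, with highest weight vector $v_a$. We write $\Delta_a(h)$ for the coefficient of $v_a$ in $hv_a$. For $b\ne a$ the group $\varphi_b(SL_2)$ fixes $v_a$, and multiplication by it on either side preserves $\Delta_a$. Also $\Delta_a(\ell\delta hu)=\omega_a(\delta)\Delta_a(h)$ for $\ell\in N_-$, $\delta\in T$ and $u\in N$.

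Two-color the Dynkin diagram and number the simple roots so that one color precedes the other. Then the periodic word $1,\dots,r,1,\dots,r,\dots$ begins with a reduced word for the longest element $w_0$ \cite[Ch.~V, \S6, Ex.~2]{Bou}. Put
\[
\sigma_a(t)=\varphi_a\begin{pmatrix}t&-1\\1&0\end{pmatrix},\qquad \dot s_a=\sigma_a(0),\qquad g(t)=\sigma_1(t_1)\cdots\sigma_r(t_r).
\]
Note that $\sigma_a(t)$ lies in both $N\dot s_a$ and $\dot s_aN_-$. By \cite[Theorem 7.9]{St}, over an algebraically closed field every $g(t)$ is regular, and $t\mapsto(\operatorname{tr}(g(t)|V_a))_a$ is an automorphism of $\A^r$. Since this holds on every fiber, it is an automorphism over $\Z$. So the $t_a$ are integer polynomials in these traces.

The next lemma is due to Steinberg \cite[8.9]{St} and to He and Lusztig \cite{HL}.

\begin{lem}\label{lem:section}
Work with points over any commutative ring, and let $\gamma=\gamma_1\cdots\gamma_r$ with $\gamma_a\in N\dot s_aN$. There is a unique $u\in N$ such that $u\gamma u^{-1}=g(t)$ for some $t$. The same holds with $N_-$ in place of $N$.
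\end{lem}

\begin{proof}
Each element of $N\dot s_aN$ is uniquely of the form $\sigma_a(t)u'$ with $u'\in N$. Moving $u$ through the factors of $\gamma$ one at a time, we get $u\gamma=g(t)\Phi(u)$ with $\Phi(u)\in N$. This expression is unique by the Bruhat normal form. We must show that $\Phi$ has exactly one fixed point.

To compute $\Phi^n(u)$ we move $u$ through the factors of $\gamma^n$. For large $n$, the first $\ell(w_0)$ factors multiply to some $u_0\dot w_0u_1$ with $u_0,u_1\in N$. The corresponding product of $\sigma$'s lies in $N\dot w_0$. So the element of $N$ which emerges at that stage is $u_1$, whatever $u$ was. Hence $\Phi^n$ is constant, and its value is the unique fixed point of $\Phi$.

For $N_-$, use the anti-automorphism of $G$ which exchanges and negates the off-diagonal entries in each $\varphi_a(SL_2)$. It exchanges $N$ with $N_-$ and fixes every $\sigma_a(t)$. Then apply the first case with the numbering reversed.
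\end{proof}

\begin{lem}\label{lem:eigen}
Over a field, if $\kappa\in G$ and $\kappa v_a$ is an eigenvector of some $g(t)$, then $\Delta_a(\kappa)\neq0$.
\end{lem}

\begin{proof}
The $G$-orbit of the line $[v_a]$ is the disjoint union of the $B_-$-orbits $O_\lambda$ of the weight lines, for $\lambda\in W_G\,\omega_a$. An element of $B_-\dot s_bB_-$ maps $O_\lambda$ into $O_\lambda\cup O_{s_b\lambda}$, and into $O_{s_b\lambda}$ if $\langle\alpha_b^\vee,\lambda\rangle<0$.

Suppose that $[\kappa v_a]\in O_\lambda$, and apply $\sigma_r(t_r),\dots,\sigma_1(t_1)$ in turn. The factor $\sigma_b(t_b)$ changes the label of the orbit by a multiple of $\alpha_b$, and the total change is zero. As the simple roots are independent, the label never changes. So $\langle\alpha_b^\vee,\lambda\rangle\ge0$ for all $b$, which forces $\lambda=\omega_a$. On $O_{\omega_a}$ the coefficient of $v_a$ is non-zero.
\end{proof}

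The \textit{universal centralizer} is the complex variety
\[
J=\{(t,h)\in\A^r\times G: hg(t)=g(t)h\}.
\]
It is a smooth commutative affine group scheme of relative dimension $r$ over $\A^r$, and its general fiber is a torus; see \cite[Section 2]{BFM} and \cite[Section 3]{Ba}. In particular it is smooth and irreducible of dimension $2r$.

Let $R=\Z[\sqrt{-1}]$. The same equations define a variety over $\Q(\sqrt{-1})$, and we let $\cJ$ be its closure in $(\A^r\times G)_R$. This is an integral scheme with $\cJ_\C=J$. It has an automorphism $(t,h)\mapsto(t,hg(t))$, which we call the \textit{shift}.

\subsection{The Cluster Structure on the Universal Centralizer}

Let $\Sigma_G$ be the seed with exchange matrix $E_G$, variables $x_{a,0}$ and $x_{a,1}$, and no frozen vertices. It has full rank. Mutating alternately at all vertices of one kind and all vertices of the other produces cluster variables $x_{a,k}$, for $k\in\Z$, satisfying
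\begin{equation}\label{eq:Q}
x_{a,k-1}\,x_{a,k+1}=x_{a,k}^2+\prod_{b\ne a}x_{b,k}^{-C_{ba}}.
\end{equation}
Each $(x_{\bullet,k},x_{\bullet,k+1})$ is a cluster with exchange matrix $E_G$; see \cite{Ke,Wi}.

Write the sum of the positive coroots as $\sum_an_a\alpha_a^\vee$, and put $\epsilon_a=(\sqrt{-1})^{n_a}$. Since $\sum_bn_bC_{ba}=2$, we have $\prod_b\epsilon_b^{C_{ba}}=-1$.

\begin{prop}\label{prop:chart}
The functions $x_{a,k}=\epsilon_a\Delta_a(hg(t)^k)$ on $\cJ$ satisfy \eqref{eq:Q}, and those with $k=0,1$ are algebraically independent. Identifying them with the cluster variables above, we have $\cO(J)\subset U(\Sigma_G)\otimes\C$.
\end{prop}

\begin{proof}
We may work over $\C$. Let $Y\subset T\times\A^r\times\A^r$ consist of the $(\delta,p,q)$ with $p_aq_a=1-\alpha_a(\delta)^{-1}$ for all $a$. It is \'etale over $\A^{2r}$, so the torus $\{\prod_a p_a\ne0\}$ is dense in it. Thus $Y$ is smooth and irreducible of dimension $2r$. On $Y$ put
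\[
\gamma_a=\varphi_a\begin{pmatrix}p_a&-\alpha_a(\delta)^{-1}\\1&q_a\end{pmatrix},\qquad\gamma=\gamma_1\cdots\gamma_r.
\]
We have $\gamma_a\in N\dot s_aN$ because its lower left entry is $1$. We have $\delta\gamma_a\delta^{-1}\in N_-\dot s_aN_-$ because its upper right entry is $-1$. Lemma \ref{lem:section}, applied over $\cO(Y)$, gives $u\in N$ and $\ell\in N_-$ with
\[
u\gamma u^{-1}=g(t),\qquad \ell\delta\gamma\delta^{-1}\ell^{-1}=g(t').
\]
Comparing traces shows that $t=t'$. So $h=\ell\delta u^{-1}$ commutes with $g(t)$, and we obtain a morphism $Y\to J$.

Since $hg(t)^k=\ell\delta\gamma^ku^{-1}$, the functions $\Delta_a(hg(t)^k)$ for $k=-1,0,1$ pull back to
\[
\omega_a(\delta)q_a,\qquad\omega_a(\delta),\qquad\omega_a(\delta)p_a.
\]
Hence $Y$ is a closed subvariety of $D(\prod_ax_{a,0})\subset J$, and by dimension the two are equal. This proves algebraic independence. The equations of $Y$ become \eqref{eq:Q} for $k=0$, and the shift gives all other $k$.

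We also get $\cO(J)\subset\C[x_{\bullet,0}^{\pm1},x_{\bullet,-1},x_{\bullet,1}]$ and, by shifting, $\cO(J)\subset\C[x_{\bullet,1}^{\pm1},x_{\bullet,0},x_{\bullet,2}]$. The Laurent ring of $\Sigma_G$, and that of each adjacent seed, contains one of these two rings. We conclude by (U1).
\end{proof}

\begin{prop}\label{prop:finite}
The morphism $(t,x_{\bullet,0})\colon\cJ\to\A^{2r}_R$ is finite. Moreover, $\cO(\cJ)$ is integral over the subring generated by $R$ and all the $x_{a,k}$.
\end{prop}

\begin{proof}
The morphism is affine, so for the first claim we check the valuative criterion of properness. Let $\mathfrak{o}$ be a discrete valuation ring with fraction field $K$ and absolute value $|\cdot|$. Let $g=g(t)$ with $t\in\mathfrak{o}^r$, and let $h\in G(K)$ commute with $g$ and satisfy $|\Delta_a(h)|\le1$ for all $a$. We must show that $h\in G(\mathfrak{o})$.

For $1\le a\le r+1$ put $\pi_a=\sigma_1(t_1)\cdots\sigma_{a-1}(t_{a-1})$. Choose Iwasawa decompositions $h\pi_a=\kappa_a\tau_au_a$ with $\kappa_a\in G(\mathfrak{o})$, $\tau_a\in T(K)$ and $u_a\in N(K)$. In the $G(\mathfrak{o})$-invariant norm given by the lattice $V_b(\mathfrak{o})$, we have $|\omega_b(\tau_a)|=\|h\pi_av_b\|$. The vector $\pi_av_b$ is either $v_b$ or $gv_b$, and $\|hgv_b\|=\|ghv_b\|=\|hv_b\|$. So we can take all the $\tau_a$ equal to one element $\tau$. We can also take $\kappa_{r+1}=g\kappa_1$ and $u_{r+1}=u_1$. Set
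\[
\gamma_a=\kappa_a^{-1}\kappa_{a+1}=\tau u_a\sigma_a(t_a)u_{a+1}^{-1}\tau^{-1},\qquad\text{so that}\qquad\gamma_1\cdots\gamma_r=\kappa_1^{-1}g\kappa_1.
\]
Then $\gamma_a$ is an $\mathfrak{o}$-point of the closed subgroup generated by $N$ and $\varphi_a(SL_2)$. Its image in the quotient $SL_2$ has lower left entry $\alpha_a(\tau)^{-1}$. Thus $|\alpha_a(\tau)|\ge1$ for all $a$.

Suppose that $|\alpha_a(\tau)|>1$ for some $a$. Over the residue field $\gamma_a$ then lies in $B$, while the other $\gamma_b$ fix $v_a$. So $\kappa_1v_a$ reduces to an eigenvector of $g$, and $\Delta_a(\kappa_1)$ is a unit by Lemma \ref{lem:eigen}. It follows that $|\omega_a(\tau)|=|\Delta_a(h)|\le1$. This is impossible, because $\omega_a$ is a combination of the simple roots with positive rational coefficients.

Therefore $\tau\in T(\mathfrak{o})$, and we may take $\tau=1$. Now $\gamma_a\in N(\mathfrak{o})\dot s_aN(\mathfrak{o})$ and $u_1^{-1}\gamma_1\cdots\gamma_ru_1=g$. By existence over $\mathfrak{o}$ and uniqueness over $K$ in Lemma \ref{lem:section}, we have $u_1\in N(\mathfrak{o})$. So $h=\kappa_1u_1\in G(\mathfrak{o})$.

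For the second claim, let $|\cdot|$ be a valuation of any rank on the function field of $\cJ$, written multiplicatively, with $|x_{a,k}|\le1$ for all $a$ and $k$. We must show that it is at most $1$ on $\cO(\cJ)$. By the first claim it suffices to show that $m=\max(1,|t_1|,\dots,|t_r|)$ equals $1$.

Each matrix entry of $h^{\pm1}$ on $\bigoplus_aV_a$ satisfies a monic equation over $R[t,x_{\bullet,0}]$. Shifting these equations, we find one integer $L$ such that all entries of $(hg^k)^{\pm1}$ are at most $m^L$, for every $k$. So the entries of $g^k=h^{-1}\cdot hg^k$ are at most $m^{2L}$. Extend the valuation to an algebraic closure, and let $\rho\ge1$ be the largest absolute value of an eigenvalue of $g$ on $\bigoplus_aV_a$. Then $\rho^k\le m^{2L}$ for all $k\ge 0$. Since the $t_a$ are integer polynomials in traces of $g$, we also have $m\le\rho^{L'}$ for some $L'$. Taking $k>2LL'$ gives $\rho=1$, and so $m=1$.
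\end{proof}

\begin{cor}\label{cor:J}
$\cA(\Sigma_G)_\C=J$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:chart} and the normality of $J$, it suffices to show that $U(\Sigma_G)$ is regular at the generic point of each prime divisor of $J$. By finiteness, at most one of the $x_{b,0}$ vanishes on the divisor. Choose $a$ so that those with $b\ne a$ do not, and freeze them. Every remaining arrow between mutable vertices meets $(a,0)$, so the new seed has no oriented cycles. Its upper cluster algebra contains $U(\Sigma_G)$. By (U2) it is generated by some of the $x_{b,k}$ and by the $x_{b,0}^{-1}$ with $b\neq a$. All of these are regular at the generic point of the divisor.
\end{proof}

\subsection{Acyclic Covers}

\begin{lem}\label{lem:unit}
The $x_{a,k}$ generate the unit ideal of $A(\Sigma_G)$.
\end{lem}

\begin{proof}
It suffices to show that they have no common zero on $\cJ$. Indeed, by Proposition \ref{prop:finite} and lying-over they then generate the unit ideal of $R[x_{a,k}]\subset A(\Sigma_G)\otimes R$, and $R$ is faithfully flat over $\Z$.

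Let $Z_k\subset\cJ$ be the zero locus of $x_{1,k},\dots,x_{r,k}$, and let $l=k\pm1$. At a point of $Z_k$, equation \eqref{eq:Q} gives $x_{a,l}^2=-\prod_{b\ne a}x_{b,l}^{-C_{ba}}$ for all $a$. The Dynkin diagram is connected, so either all the $x_{a,l}$ vanish at the point or none does. In the second case $\prod_bx_{b,l}^{C_{ba}}=-1$ for all $a$, and so $x_{1,l}^{2\det C}=1$. Both cases are closed conditions. Hence $Z_k\cap Z_l$ is open and closed in $Z_k$.

Suppose that a common zero exists, and let $Z$ be an irreducible component of $Z_0$ through it. By the previous paragraph $Z\subset Z_k$ for every $k$. The morphism $\cJ\to\A^{2r}_R$ is finite and dominant, with integral source and normal target. So going-down shows that $Z$ maps onto $\A^r_R\times\{0\}$. Choose a complex point $(t,h)$ of $Z$ for which $g(t)$ has infinite order. The points $(t,hg(t)^k)$ are distinct and all lie over $(t,0)$. This contradicts finiteness.
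\end{proof}

\begin{prop}\label{prop:LA}
A seed $\Sigma$ whose exchange matrix is a principal submatrix of $E_G$ is locally acyclic.
\end{prop}

\begin{proof}
We induct on the number of mutable vertices. If there are no arrows, the seed is acyclic. If some sink or source $s$ has a neighbor $j$, the exchange relation at $s$ shows that $x_s$ and $x_j$ generate the unit ideal. We then conclude by Lemma \ref{lem:glue}.

In the remaining case, note that if exactly one of $(a,0)$ and $(a,1)$ is mutable in $\Sigma$, then it is a sink or source and hence isolated. So some connected component of the exchange matrix equals $E_{G'}$ for a simple group $G'$. Let $\Sigma'$ be the seed formed by this component and the frozen vertices of $\Sigma$, so that $A(\Sigma')\subset A(\Sigma)$.

The matrix $E_{G'}$ is invertible over $\Q$. By Lemmas \ref{lem:coeff} and \ref{lem:unit}, the cluster variables of $\Sigma'$ corresponding to the $x_{a,k}$ generate the unit ideal once we adjoin roots of the frozen variables. That extension is faithfully flat, so they generate the unit ideal of $A(\Sigma')$, and hence of $A(\Sigma)$. Each of them lies in a seed with the same exchange matrix as $\Sigma$, up to relabeling. So Lemma \ref{lem:glue} applies again.
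\end{proof}

\section{Failure of Vanishing for Locally Acyclic Cluster Varieties}\label{sec:failure}

We now work over $\C$. Let $Z(G)$ be the center of $G$, and put $\bar J=J/Z(G)$. This is a smooth commutative affine group scheme $f\colon\bar J\to S$, where $S=\A^r$ is identified with $T/W_G$ by taking traces. It has a tautological section $\mathbf{g}\colon t\mapsto(t,g(t))$.

\subsection{Component Groups of Regular Centralizers}

Let $S_e\subset S$ be the set of points over which the number of components of the fiber is divisible by $e$. The following computation is a familiar one in the theory of pseudo-Levi subgroups; compare \cite{So}.

\begin{lem}\label{lem:components}
The component group of each fiber $\bar J_t$ is cyclic and generated by $\mathbf{g}(t)$. The set $S_e$ is empty unless $e$ divides a mark. In that case it is the image under $T\to S$ of a coset of a subtorus of codimension $c(e)$.
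\end{lem}

\begin{proof}
Conjugate $g(t)$ so that its semisimple part $s$ lies in $T$. The centralizer $L$ of $s$ is connected and reductive, with roots $\Phi_s=\{\alpha:\alpha(s)=1\}$. The unipotent part of $g(t)$ is regular in $L$. So the centralizer of $g(t)$ is the product of $Z(L)$ and a connected unipotent group containing that unipotent part. Hence $\pi_0(\bar J_t)=\pi_0(Z(L)/Z(G))$, and $\mathbf{g}(t)$ corresponds to the class of $s$. The character group of this component group is the torsion subgroup of $\Lambda/\Z\Phi_s$, where $\Lambda$ is the root lattice.

Let $\alpha_0$ be minus the highest root. Then $\Lambda$ is generated by $\alpha_0,\dots,\alpha_r$ with the single relation $\sum_jm_j\alpha_j=0$. On the Lie algebra of $T$ consider the affine functions $\tilde\alpha_0=\alpha_0+1$ and $\tilde\alpha_j=\alpha_j$ for $j>0$. They satisfy $\sum_jm_j\tilde\alpha_j=1$.

Write $s=\exp(2\pi i\xi)$ with $\xi=\xi_1+i\xi_2$ and $\xi_1,\xi_2$ real. For small $\varepsilon>0$, the roots which are integral on $\xi'=\xi_1+\varepsilon\xi_2$ are exactly those in $\Phi_s$. Using the affine Weyl group, we may assume that $\xi'$ lies in the closed fundamental alcove. Then $\Phi_s$ has the base $\{\alpha_j\}_{j\in I}$, where $I=\{j:\tilde\alpha_j(\xi')=0\}$ is a proper subset of $\{0,\dots,r\}$. These roots vanish on $\xi_2$, so $\tilde\alpha_j(\xi)=0$ for $j\in I$.

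It follows that the torsion subgroup of $\Lambda/\Z\Phi_s$ is cyclic of order $o=\gcd(m_j:j\notin I)$. It is generated by $\sum_{j\notin I}(m_j/o)\alpha_j$, whose value on $s$ is $\exp(2\pi i/o)$. This proves the first claim.

If $e\mid o$, then $e$ divides a mark and $\xi$ lies in the affine subspace
\[
\Pi_e=\{\tilde\alpha_j=0\text{ for all $j$ with }e\nmid m_j\}.
\]
Conversely, suppose that $s=\exp(2\pi i\xi)$ for any $\xi\in\Pi_e$. Then $\sum_{e\mid m_j}(m_j/e)\alpha_j$ is torsion in $\Lambda/\Z\Phi_s$ and has value $\exp(2\pi i/e)$ on $s$. So $e$ divides the order of the component group. Thus $S_e$ is the image of $\exp(2\pi i\,\Pi_e)$, which is a coset of a subtorus of codimension $c(e)$.
\end{proof}

In particular each non-empty $S_e$ is closed and irreducible of codimension $c(e)$. Let $\bar J^0\subset\bar J$ be the open subgroup scheme of identity components. By the lemma, $\bar J=\bigcup_{n\in\Z}\mathbf{g}^n\bar J^0$. For $l\in\Z/e$ define
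\[
\bar J_{e,l}=f^{-1}(S_e)\cap\bigcup_{n\equiv l\ (\mathrm{mod}\ e)}\mathbf{g}^n\bar J^0.
\]
These sets are disjoint and open in $f^{-1}(S_e)$, and they cover it. So they are closed in $\bar J$. Call a root of unity $\zeta$ \textit{admissible} if its order $e$ divides a mark. For such $\zeta$ we get a cycle of codimension $c(e)$ with complex coefficients,
\[
z_\zeta=\sum_{l\in\Z/e}\zeta^l\,[\bar J_{e,l}].
\]

\subsection{The Chow Groups}

\begin{prop}\label{prop:basis}
The classes $z_\zeta$, for admissible $\zeta$, form a basis of $CH_*(\bar J)\otimes\C$. Their images in cohomology are linearly independent.
\end{prop}

\begin{proof}
We first show that they span. Let $Y\subset S$ be a subvariety. After a finite field extension, the fiber of $f$ over the generic point of $Y$ is a disjoint union of products of copies of $\Gm$ and $\mathbb{G}_a$. So its rational Chow groups vanish in positive codimension. By excision and induction on $\dim Y$, the group $CH_*(\bar J)\otimes\C$ is spanned by the irreducible components of the preimages $f^{-1}(Y)$.

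Fix $Y$, and let $o$ be the order of the component group over its general point. Then $Y\subset S_o$. Each $f^{-1}(Y)\cap\bar J_{o,l}$ is smooth over $Y$ with irreducible general fiber, so these are the components of $f^{-1}(Y)$. They have the same span as the cycles
\begin{equation}\label{eq:fourier}
\sum_{l\in\Z/o}\zeta^l\,[f^{-1}(Y)\cap\bar J_{o,l}],\qquad\zeta^o=1.
\end{equation}
Let $e=\ord\zeta$. Define $\Psi_\zeta\colon CH_*(S_e)\otimes\C\to CH_*(\bar J)\otimes\C$ by pulling back to $\bar J_{e,l}$, pushing forward to $\bar J$, and summing with weights $\zeta^l$. The cycle \eqref{eq:fourier} is $\Psi_\zeta[Y]$. Now $S_e$ is the image of a torus under a finite morphism, so $CH_*(S_e)\otimes\C$ is spanned by $[S_e]$. Since $\Psi_\zeta[S_e]=z_\zeta$, the $z_\zeta$ span.

For independence we use Lieberman's trick from the theory of abelian schemes. Choose $n>1$ congruent to $1$ modulo every mark. The $n$-th power map of $\bar J$ is an \'etale $S$-morphism, so its trace defines an endomorphism of $Rf_!\C$. On the stalk
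\[
(R^{2r-j}f_!\C)_t=H_c^{2r-j}(\bar J_t;\C)=H_j(\bar J_t;\C)
\]
this is pushforward along the $n$-th power map. That map preserves each component of $\bar J_t$, so it acts by $n^j$. Distinct rows of the Leray spectral sequence therefore have distinct eigenvalues, and the sequence degenerates. In particular the edge map
\[
H_c^{*+2r}(\bar J;\C)\to H_c^*(S,R^{2r}f_!\C)
\]
is surjective.

For $\zeta$ admissible of order $e$, integrate over the fibers of $\bar J_{e,l}\to S_e$ and sum with weights $\zeta^l$. This defines a map of sheaves $R^{2r}f_!\C\to\C_{S_e}$. The sum of these maps,
\[
R^{2r}f_!\C\to\bigoplus_\zeta\C_{S_{\ord\zeta}},
\]
is an isomorphism, because on the stalk at $t$ it is the Fourier transform of the cyclic group $\pi_0(\bar J_t)$. Composing with integration over each $S_e$, we obtain a surjection $H_c^*(\bar J;\C)\to\bigoplus_\zeta\C$. Its $\zeta$-component is the pairing with $z_\zeta$. So the $z_\zeta$ are independent in Borel--Moore homology, which is cohomology because $\bar J$ is smooth.
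\end{proof}

\begin{thm}\label{thm:failure}
Let $\Sigma$ be an RFR seed with exchange matrix $E_G$, and put $X=\cA(\Sigma)_\C$. Then $\Sigma$ is locally acyclic, the cycle class map is injective on $CH^*(X)_\Q$, and
\[
\sum_i\dim CH^i(X)_\Q\;q^i=\sum_e\phi(e)\,q^{c(e)},
\]
where $e$ runs over the positive integers which divide at least one mark.
\end{thm}

\begin{proof}
Local acyclicity is Proposition \ref{prop:LA}. The other claims are unaffected by torus factors, so by Lemma \ref{lem:coeff} we may take principal coefficients.

Let $\Gamma$ be the finite group of rescalings of the initial variables of $\Sigma_G$ which fix every $\hat y_j$. It acts on $J$ by Corollary \ref{cor:J}. We have $\Gamma=Z(G)\times Z(G)$, where $(z,z')$ multiplies $x_{a,k}$ by $\omega_a(z)\omega_a(z')^k$. The element $(z,1)$ acts by $h\mapsto zh$.

To describe $(1,z')$, let $w=s_1\cdots s_r$. The map $\tau\mapsto w(\tau)\tau^{-1}$ is an isogeny of $T$, so we can choose $\tau$ with $w(\tau)\tau^{-1}=z'$. Then $z'\tau g(t)\tau^{-1}=g(t')$, where $t'$ is a rescaling of $t$. The $\Delta_a$ are invariant under conjugation by $T$, so $(1,z')$ acts by $(t,h)\mapsto(t',\tau h\tau^{-1})$. This respects the group structure of the fibers, and on $\bar J$ it preserves the section $\mathbf{g}$. It therefore preserves every $\bar J_{e,l}$ and fixes every $z_\zeta$. By Proposition \ref{prop:basis},
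\[
CH^*(J)_\Q^\Gamma=CH^*(\bar J)_\Q.
\]

Now put $M=\det C$, and adjoin $M$-th roots of the frozen variables of $X$. By Lemma \ref{lem:coeff} the result is $J\times\Gm^{2r}$, with the variable $x_v$ of $\Sigma_G$ corresponding to $x_v\prod_jc_j^{(E_G^{-1})_{jv}}$. So $J\times\Gm^{2r}\to X$ is a Galois cover with group $\mu_M^{2r}$. This group acts on $\Gm^{2r}$ by translations and on $J$ through a homomorphism to $\Gamma$. A Laurent monomial $x^m$ is fixed by $\mu_M^{2r}$ only if $E_G^{-1}m$ is integral, that is, only if $x^m$ is a monomial in the $\hat y_j$. Hence the homomorphism is surjective, and
\[
CH^*(X)_\Q=CH^*(J\times\Gm^{2r})_\Q^{\mu_M^{2r}}=CH^*(J)_\Q^\Gamma=CH^*(\bar J)_\Q.
\]
There are $\phi(e)$ roots of unity of order $e$, so Proposition \ref{prop:basis} gives the formula. It also gives injectivity of the cycle class map, because $H^*(\bar J)\to H^*(J\times\Gm^{2r})$ is injective.
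\end{proof}

A similar count by divisors of Dynkin labels describes the components of the space of commuting triples in a compact Lie group \cite{BoFM}.

\begin{cor}
Each of the three clauses of \eqref{eq:vanishing} fails for the smooth, locally acyclic, RFR cluster varieties $\cA(\Sigma_G)$ with $G$ of type $G_2$, $F_4$ or $E_8$.
\end{cor}

\begin{proof}
In these types $\det C=1$, so $\Sigma_G$ is itself RFR, with $d=2r$. The largest mark divides no other, so $CH^r(\cA(\Sigma_G)_\C)_\Q\ne0$. This group embeds in $H^{d,(r,r)}(\cA(\Sigma_G))$.
\end{proof}

Our two theorems do not characterize the seeds for which vanishing holds. In particular, our skew-symmetric counterexamples begin only in codimension $4$.

\begin{ques}
Is every Chow-trivial, locally acyclic exchange matrix sub-peelable? Do $CH^2$ and $CH^3$ vanish for every locally acyclic RFR \textit{quiver}?
\end{ques}

\end{document}
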